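\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\mm}{\mathsf m}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}
\DeclareMathOperator{\supp}{supp}

\title{Global stability of peaks and tails\\ for a coagulation-fragmentation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a coagulation-fragmentation equation in which particles of comparable size merge and particles split into equal halves. Bonacini, Niethammer and Vel\'azquez showed that its stationary solutions made of Dirac masses, and their exponential tails, are stable under small perturbations. We remove the smallness assumption. Every solution of finite mass on a dyadic lattice acquires the tail of a stationary state and converges exponentially, with constants depending only on the mass and the kernels. The range of growth exponents for which we prove this is optimal. We also prove global aggregation for data spread over non-interacting intervals, and show by an example that a condition on the support is needed.
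\end{abstract}

\section{Introduction}

This paper concerns the large-time behaviour of solutions, far from equilibrium, of
\begin{equation}\label{eq}
\partial_tf(\xi,t)=\mathscr C[f](\xi,t)+\mathscr F[f](\xi,t),
\end{equation}
where
\begin{align*}
\mathscr C[f](\xi)&:=\frac12\int_0^\xi K(\xi-\eta,\eta)f(\xi-\eta)f(\eta)\de\eta-f(\xi)\int_0^\infty K(\xi,\eta)f(\eta)\de\eta,\\
\mathscr F[f](\xi)&:=\gamma(2\xi)f(2\xi)-\tfrac14\gamma(\xi)f(\xi).
\end{align*}
Here $f$ is the number density of particles of size $\xi>0$. The kernel $K$ vanishes away from the diagonal and has homogeneity $\alpha$ at infinity. The operator $\mathscr F$ describes splitting into equal halves, with $\gamma(\xi)\sim\xi^\beta$ for large $\xi$.

Bonacini, Niethammer and Vel\'azquez \cite{BNV1} studied this model for $\alpha\in(0,1)$ and $\beta\in(1,2)$. On each lattice $\{2^ns\}_{n\in\Z}$ they constructed stationary solutions
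\[
\sum_{n\in\Z}2^{-n}\bar m_n(A)\,\delta(\xi-2^ns),\qquad \bar m_n(A)=\bar m_n(0)e^{-A2^n},\quad A>0,
\]
exactly one of which, say with $A=A_*$, has a given mass $M$. Their main result \cite[Theorem~6.1]{BNV1} treats lattice data whose ratio to a stationary solution is uniformly close to one. It provides a solution with coefficients
\begin{equation}\label{rep}
m_n(t)=\bar m_n(A(t))\bigl(1+\e_n(t)\bigr),
\end{equation}
where $A(t)\to A_*$ and $\e_n(t)=O(2^{-(\beta-1)n}e^{-\nu t})$ for $n\ge0$, $t\geq1$. The case $\beta\ge2$ is left open in \cite[Remark~6.4]{BNV1}. In \cite{BNV2} the same authors proved convergence to peaks for data which are slightly spread around a lattice, under a similar smallness condition. We know of no global result for this model. Entropy methods such as \cite{LM} do not apply to spread data, since the equilibria are mutually singular, and the recent perturbative theory of \cite{BT} deals with equations having a unique equilibrium of given mass.

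Our results are the following.
\begin{itemize}
\item The representation \eqref{rep}, with the same decay of $\e_n$, holds for \emph{every} lattice datum of finite positive mass (Theorem~\ref{thm:main}). The datum may be a single Dirac mass or have a fat tail, and the constants depend on it only through $M$. We allow all $\beta\ge1$ and $\alpha\le\beta+1$. For $\beta>1$ the tail forms instantaneously. In particular the question in \cite[Remark~6.4]{BNV1} has a positive answer.
\item Let the datum $f_0$ be any measure of finite positive mass carried by $\bigcup_n2^nJ$, where the intervals $2^nJ$ do not interact by coagulation. Then the solution converges to a finite sum of stationary peak solutions (Theorem~\ref{thm:several}). If the kernels are Lipschitz and $K>0$ on $J\times J$, the limit lives on the single lattice $\{2^ns_*\}_n$, where
\begin{equation}\label{sstar}
s_*=\frac{\int\xi\de f_0(\xi)}{\sum_n2^nf_0(2^nJ)}.
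\end{equation}
The convergence is then exponential, and for $\beta>1$ the tail is again described by \eqref{rep}, with $\sup_{n\ge0}|\e_n(t)|\to0$ (Theorem~\ref{thm:agg}). This is a global version of the main theorem of \cite{BNV2}.
\item Stability of the tails fails if $\beta<1$ or $\alpha>\beta+1$. Convergence to peaks for data with arbitrary support is false in general, even for the kernels of \cite{BNV1,BNV2} (Section~\ref{sect:sharp}). We do not describe the dynamics of such data.
\end{itemize}

The proofs in \cite{BNV1,BNV2} use a fixed point argument around the linearized problem. We use instead an exact equation for the normalized mass flux, \eqref{yeq} below, which has a maximum principle at any distance from equilibrium. For spread data we use a second conserved quantity, the denominator in \eqref{sstar}, and a decreasing variance.

Several ideas come from earlier work. The ansatz \eqref{rep}, a weighted discrete Poincar\'e inequality, and the use of variances to measure aggregation are in \cite{BNV1,BNV2}. Contraction in $\ell^1$ and comparison for partial sums were used for pure coagulation with the diagonal kernel in \cite{LNV}; for partial sums in the Becker--D\"oring system see \cite{CEL}. The monotonicity of convex functionals under pairwise averaging, and the resulting formation of separated clusters, are known from bounded confidence models \cite{CF,GGL}.

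\medskip\noindent\textbf{Structure of the paper.} Section~\ref{sect:setting} contains the assumptions, the a priori bounds and the existence theory, and Section~\ref{sect:stat} recalls the stationary solutions. Section~\ref{sect:bulk} proves exponential convergence of the bulk of the mass. The main theorem is stated and proved in Section~\ref{sect:main}, apart from one lemma in the case $\beta=1$, which is in Appendix~\ref{app}. Spread data are treated in Section~\ref{sect:agg} and counterexamples in Section~\ref{sect:sharp}.

\section{Assumptions, dyadic variables and a priori bounds}\label{sect:setting}

We take
\[
K(\xi,\eta)=\frac1{\xi+\eta}\,k\Bigl(\frac{\xi+\eta}2\Bigr)Q\Bigl(\frac{\eta-\xi}{\xi+\eta}\Bigr),
\]
where $Q\ge0$ is continuous and even, $Q(0)=1$ and $\supp Q\subset(-\frac13,\frac13)$. The functions $k,\gamma$ are continuous and strictly positive on $[0,\infty)$, with $k(\xi)\sim\xi^{\alpha+1}$ and $\gamma(\xi)\sim\xi^\beta$ as $\xi\to\infty$. Except in Section~\ref{sect:sharp} we assume
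\begin{equation}\label{range}
\beta\ge1,\qquad\alpha\le\beta+1.
\end{equation}
All the kernels of \cite{BNV1,BNV2} are of this type.

We fix $J=[s_-,s_+]$ with $0<s_-\le s_+<2s_-$ and
\begin{equation}\label{sep}
K=0\quad\text{on }2^nJ\times2^iJ\quad\text{whenever }n\ne i.
\end{equation}
This holds if $s_+/s_-$ is close to one, and in particular if $J$ is a point (the \emph{lattice case}).

\subsection{Dyadic variables}
Let $f$ be a measure carried by $\bigcup_n2^nJ$. Define measures on $J$ by $\mu_n(E):=2^nf(2^nE)$, and set $K_n(s,s'):=2^{-n}K(2^ns,2^ns')$ and $\gamma_n(s):=\frac14\gamma(2^ns)$. By \eqref{sep}, the weak form of \eqref{eq} with test functions in $C_{\rm c}((0,\infty))$ reads, for $\phi\in C(J)$,
\begin{equation}\label{sys}
\begin{split}
\ddt\int\phi\de\mu_n={}&\iint K_{n-1}\,\phi\bigl(\tfrac{s+s'}2\bigr)\de\mu_{n-1}\de\mu_{n-1}-\iint K_n\,\phi(s)\de\mu_n\de\mu_n\\
&-\int\gamma_n\phi\de\mu_n+\int\gamma_{n+1}\phi\de\mu_{n+1}.
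\end{split}
\end{equation}

\begin{definition}
A \emph{solution} of mass $M\in(0,\infty)$ is a sequence of weakly continuous maps $\mu_n:[0,\infty)\to\mathcal M_+(J)$, $n\in\Z$, satisfying \eqref{sys} and $\sum_n\int s\de\mu_n(t)=M$ for all $t\ge0$.
\end{definition}

By \eqref{sys} each $\mu_n$ is locally Lipschitz, and then $C^1$, in total variation. The solutions in the main theorems of \cite{BNV1,BNV2} are solutions in this sense.

Let $m_n:=\mu_n(J)$ and write $\mu_n=m_n\pi_n$ with $\pi_n$ a probability measure. Set
\[
\mm:=\sum_nm_n(0),\qquad s_*:=M/\mm\in J,\qquad\kappa_n:=K_n(s_*,s_*),\qquad\lambda_n:=\gamma_n(s_*).
\]
With $\tilde\kappa_n:=\iint K_n\de\pi_n\de\pi_n$ and $\tilde\lambda_n:=\int\gamma_n\de\pi_n$ we have
\begin{equation}\label{meq}
\dot m_n=j_{n-1}-j_n,\qquad j_n:=\tilde\kappa_nm_n^2-\tilde\lambda_{n+1}m_{n+1}.
\end{equation}
In the lattice case $\tilde\kappa_n=\kappa_n$ and $\tilde\lambda_n=\lambda_n$. Then \eqref{meq} is the system studied in \cite{BNV1}, whose unknowns are $b_n=2^{-n}m_n/\ln2$, with $s_*=2^\rho$.

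Unless we say otherwise, positive constants $c,C,\nu,N,T$ depend only on the kernels, $J$ and $M$, and may change from one occurrence to the next. We write $a\asymp b$ for $cb\le a\le Cb$. The assumptions give
\begin{gather*}
\kappa_n\asymp4^{-n},\quad\lambda_n\asymp1\quad(n\le0),\qquad\kappa_n\asymp2^{(\alpha-1)n},\quad\lambda_n\asymp2^{\beta n}\quad(n\ge0),\\
K_n\le C\kappa_n,\qquad\gamma_n\asymp\lambda_n,\qquad\tilde\kappa_n\asymp\kappa_n.
\end{gather*}
For the lower bound on $\tilde\kappa_n$, split $J$ into finitely many intervals $J'$ such that $K_n\ge c\kappa_n$ on $J'\times J'$, and use the Cauchy--Schwarz inequality. By \eqref{range}, $\kappa_n+2^n\le C\lambda_n$ for $n\ge0$.

We shall use the partial sums $S_n^-:=\sum_{i\le n}m_i$ and $S_n^+:=\sum_{i\ge n}m_i$. By conservation of mass and Dini's theorem, $S_n^\pm\to0$ as $n\to\pm\infty$, locally uniformly in time.

\begin{lemma}\label{lem:flux}
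For every solution and every $t>0$, $\int_0^t(\kappa_nm_n^2+\lambda_nm_n)\de\tau\to0$ as $|n|\to\infty$. Consequently $\sum_nm_n\equiv\mm$, $\dot S_n^-=-j_n$ and $\dot S_n^+=j_{n-1}$. Moreover $\mu:=\sum_n\mu_n$ satisfies, for convex $\phi\in C(J)$,
\begin{equation}\label{convex}
\int\phi\de\mu(t)+\int_0^t\sum_n\iint K_n\Bigl[\frac{\phi(s)+\phi(s')}2-\phi\Bigl(\frac{s+s'}2\Bigr)\Bigr]\de\mu_n\de\mu_n\de\tau=\int\phi\de\mu(0).
\end{equation}
\end{lemma}

\begin{proof}
Let $X_n:=\int_0^t\iint K_ns\de\mu_n\de\mu_n\de\tau$ and $Y_n:=\int_0^t\int\gamma_ns\de\mu_n\de\tau$. Sum \eqref{sys} with $\phi(s)=s$. Conservation of mass shows that $X_n-Y_{n+1}$ has the same finite limit $\ell$ at $\pm\infty$. As $n\to-\infty$ we have $Y_n\to0$, so $\ell\ge0$. As $n\to\infty$ we have $X_n\le CY_n\sup_{[0,t]}m_n=o(1)Y_n$. Thus $Y_{n+1}\le\frac12Y_n+1$ for large $n$. Hence $Y_n$ stays bounded, $X_n\to0$, and $\ell\le0$. So $\ell=0$, and $X_n,Y_n\to0$ at both ends. The remaining claims follow by summing \eqref{sys} over a finite range and letting its endpoints diverge.
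\end{proof}

\subsection{A priori bounds and existence}
Most of our estimates use a \emph{contact argument}. Suppose that $X_n<\bar X_n$ holds at the start of a compact time interval for all $n$, and throughout the interval for all but finitely many $n$. If the inequality fails somewhere, there is a first time and an index with $X_n=\bar X_n$. At this contact $X_{n\pm1}\le\bar X_{n\pm1}$, and the left derivative of $X_n-\bar X_n$ is nonnegative. It suffices to exclude this. Our barriers contain a term with a small factor $\eta>0$, which takes care of large $|n|$ and is sent to zero at the end.

\begin{lemma}\label{lem:upper}
Let $t_0>0$. Every solution satisfies, for $t\ge t_0$ and with constants depending also on $t_0$,
\begin{equation}\label{upper}
m_n\le C4^n\quad(n\le0),\qquad m_n\le Ce^{-c2^n}\quad(n\ge0).
\end{equation}
In particular $\kappa_nm_n\le C$ for all $n$. If \eqref{upper} holds at $t=0$, it holds for all $t\ge0$, with constants depending on the initial ones.
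\end{lemma}

\begin{proof}
We use only $\sum_nm_n\le M/s_-$ and the inequalities
\begin{equation}\label{Sineq}
\dot S_n^-\le-c4^{-n}m_n^2+Cm_{n+1}\quad(n<0),\qquad\dot S_n^+\le\lambda_n(C_1m_{n-1}^2-c_1m_n)\quad(n>0).
\end{equation}

\step{Step 1: small sizes.} Compare $S_n^-$, $n\le0$, with $4^nb(t)+\eta$, where $b=B(1+1/t)$ and $B\ge M/s_-$. There is no contact at $n=0$ or for small $t$. At a contact, $m_n\ge\frac344^nb$ and $m_{n+1}\le3\cdot4^nb$. Then $\dot S_n^-\le4^n(-cb^2+Cb)<4^n\dot b$ if $B$ is large, which is impossible. If \eqref{upper} holds initially, take $b\equiv B$.

\step{Step 2: large sizes.} Let $a:=c_1/(2C_1)$ and $G(x):=a\sum_{i\ge0}e^{-2^ix}$. Then $G$ decreases from $\infty$ to $0$ on $(0,\infty)$, and $G(x)-G(2x)=ae^{-x}$. Define $x_0$ by $G(x_0)=M/s_-$. For $x\ge x_0$ we have $G(x)+|G'(x)|\le Ce^{-x}$.

Compare $S_n^+$, $n\ge0$, with $G(2^n\theta(t))+\eta$, where $\theta(t)=\theta_0(1-e^{-t})$ and $\theta_0\le x_0$. At a contact, $x:=2^n\theta(t)>x_0$, so $n>0$. Moreover $m_{n-1}\le ae^{-x/2}$ and $m_n\ge ae^{-x}$. Hence $\dot S_n^+\le-\frac12c_1a\lambda_ne^{-x}$, while the derivative of the barrier is at least $-C\theta_02^ne^{-x}$. This is impossible for small $\theta_0$, since $2^n\le C\lambda_n$. If \eqref{upper} holds initially, take $\theta$ constant and small.
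\end{proof}

\begin{theorem}\label{thm:exist}
For every initial datum of mass $M\in(0,\infty)$ there exists a solution. In the lattice case it is unique.
\end{theorem}

\begin{proof}
For $L\ge1$, replace by zero the kernels $K_n$ with $n\ge L$, the rates $\gamma_n$ with $n\le-L$, and the data with $|n|>L$. We obtain a locally Lipschitz differential equation for finitely many measures. It preserves positivity, $\sum_nm_n$ and the mass, so its solution is global. It satisfies \eqref{Sineq}, and hence \eqref{upper}, uniformly in $L$. Each component is Lipschitz in time, uniformly in $L$. Along a subsequence all components therefore converge weakly, locally uniformly in time, and the limit satisfies \eqref{sys}. By \eqref{upper} and dominated convergence it has mass $M$ for every $t>0$.

For two lattice solutions $m,\hat m$, \eqref{meq} gives for almost every $t$
\[
\ddt\sum_{|n|<L}|m_n-\hat m_n|\le\kappa_{-L}|m_{-L}^2-\hat m_{-L}^2|+\lambda_L|m_L-\hat m_L|.
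\]
Uniqueness follows by integrating and using Lemma~\ref{lem:flux}.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $t_0>0$. Every solution satisfies, for $t\ge t_0$ and with constants depending also on $t_0$,
\begin{equation}\label{lower}
m_n\ge c_n>0\quad(n\in\Z),\qquad m_n\ge e^{-C2^n}\quad(n\ge0).
\end{equation}
Moreover, with $v:=\gamma(0)/4$,
\begin{equation}\label{front}
m_n(t)\ge c4^n\qquad\text{for }t\ge1,\quad-v(t-1)\le n\le0.
\end{equation}
\end{lemma}

\begin{proof}
For $t\ge t_0/4$, Lemma~\ref{lem:upper} gives $\dot m_n\ge-C\lambda_nm_n+c(\kappa_{n-1}m_{n-1}^2+m_{n+1})$. Hence, if $t-\Delta\ge t_0/4$,
\begin{equation}\label{duh}
m_n(t)\ge c\min\{\Delta,\lambda_n^{-1}\}\min_{[t-\Delta,t]}(\kappa_{n-1}m_{n-1}^2+m_{n+1}).
\end{equation}
Let $t\ge t_0/2$. By \eqref{upper} and $\sum_nm_n=\mm$, there is $|i|\le N$ with $m_i(t-t_0/4)\ge c$. Then $m_i\ge c$ on $[t-t_0/4,t]$. Applying \eqref{duh} $|n-i|$ times, with $\Delta=t_0/(4N+4|n|)$, gives $m_n(t)\ge c_n$.

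Next use \eqref{duh} with $\Delta=2^{-n-1}t_0$ for $n\ge1$. By induction $m_n\ge p_n$ for $t\ge(1-2^{-n-1})t_0$, where $p_0=c_0$ and $p_n=C^{-n}p_{n-1}^2$. Since $\sum n2^{-n}<\infty$, the sequence $2^{-n}\ln p_n$ is bounded. This proves \eqref{lower}.

Finally let $u_n:=4^{-n}m_n$. Since $\gamma_n\to v$ uniformly as $n\to-\infty$, for large $N$ we have
\begin{equation}\label{ueq}
\dot u_n\ge3vu_{n+1}-\tfrac32vu_n-Cu_n^2\qquad(n<-N,\ t\ge0).
\end{equation}
Choose $0<a\le v/(2C)$ such that $u_n\ge a$ for $-N\le n\le0$ and $t\ge1$. Let $n<-N$, and suppose that $u_{n+1}\ge a$ on $[\tau,\infty)$. On this interval $\dot u_n\ge va$ whenever $u_n\le a$, so $u_n\ge a$ on $[\tau+1/v,\infty)$. Induction gives \eqref{front}.
\end{proof}

\section{Stationary solutions}\label{sect:stat}

We recall the states of \cite[Proposition~4.1]{BNV1} in our variables. With $\zeta_n:=\kappa_n/\lambda_{n+1}$, let
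\[
\bar m_n(A):=\exp\Bigl(-A2^n-\sum_{i\ge0}2^{-i-1}\ln\zeta_{n+i}\Bigr)=\frac{e^{-A2^n}}{\zeta_n}\exp\Bigl(-\sum_{i\ge0}2^{-i-1}\ln\frac{\zeta_{n+i}}{\zeta_n}\Bigr).
\]
These are the positive solutions of $\kappa_n\bar m_n^2=\lambda_{n+1}\bar m_{n+1}$, so $\mu_n=\bar m_n(A)\delta_{s_*}$ is stationary. Since $\zeta_{n+1}\asymp\zeta_n$, we have
\begin{equation}\label{statasy}
e^{A2^n}\bar m_n(A)\asymp4^n\quad(n\le0),\qquad e^{A2^n}\bar m_n(A)\asymp2^{(\beta+1-\alpha)n}\quad(n\ge0).
\end{equation}
By \eqref{range}, $\sum_n\bar m_n(A)$ decreases from $\infty$ to $0$ for $A\in(0,\infty)$. It equals $\mm$ for a unique value $A_*\asymp1$, and we write $\bar m_n:=\bar m_n(A_*)$.

Set $\sigma_n:=\kappa_n\bar m_n=\lambda_{n+1}\bar m_{n+1}/\bar m_n$. As $n\to-\infty$ we have $\zeta_{n+1}/\zeta_n\to\frac14$, and so $\zeta_n\bar m_n\to4$. Thus, uniformly for $s_*\in J$,
\begin{equation}\label{sigma}
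\sigma_n\asymp\lambda_ne^{-A_*2^n},\qquad\lambda_n\to v\ \text{ and }\ \sigma_n\to4v\quad\text{as }n\to-\infty.
\end{equation}

We measure the distance from equilibrium by
\[
U_n:=\frac{m_n}{\bar m_n},\qquad w_n:=2^{-n}\ln U_n,\qquad r_n:=\frac{U_{n-1}^2}{U_n}=e^{2^n(w_{n-1}-w_n)},\qquad W_n:=\int|s-s_*|\de\pi_n.
\]
Equation \eqref{meq} becomes
\begin{equation}\label{Ueq}
\dot U_n=\lambda_n\Bigl(\frac{\tilde\kappa_{n-1}}{\kappa_{n-1}}U_{n-1}^2-\frac{\tilde\lambda_n}{\lambda_n}U_n\Bigr)+\sigma_n\Bigl(\frac{\tilde\lambda_{n+1}}{\lambda_{n+1}}U_{n+1}-\frac{\tilde\kappa_n}{\kappa_n}U_n^2\Bigr).
\end{equation}
Lemmas~\ref{lem:upper} and~\ref{lem:lower} give
\begin{equation}\label{wbound}
|w_n(t)|\le C(t_0)\qquad(n\ge0,\ t\ge t_0>0).
\end{equation}
Whenever $w_\infty(t):=\lim_{n\to\infty}w_n(t)$ exists, we define
\begin{equation}\label{Adef}
A(t):=A_*-w_\infty(t),\qquad1+\e_n(t):=e^{2^n(w_n(t)-w_\infty(t))}.
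\end{equation}
Then \eqref{rep} holds, and $A(t)=-\lim_n2^{-n}\ln m_n(t)$ is positive by \eqref{upper}.

\section{Exponential convergence of the bulk}\label{sect:bulk}

In this section we assume:
\begin{itemize}
\item[(H)] either $J$ is a point, or $K>0$ on $J\times J$ and the functions $Q(x)$, $\ln k(2^x)$, $\ln\gamma(2^x)$ are Lipschitz on $\R$.
\end{itemize}
The kernels of \cite{BNV2} satisfy the Lipschitz condition. Under (H),
\begin{equation}\label{lip}
K_n\asymp\kappa_n,\qquad|\tilde\kappa_n/\kappa_n-1|+|\tilde\lambda_n/\lambda_n-1|\le CW_n.
\end{equation}
By Lemma~\ref{lem:flux}, the barycentre of $\mu(t)$ is $s_*$ at all times. Let $h_n:=\int(s-s_*)^2\de\mu_n$ and $V:=\sum_nh_n$. In the lattice case $V\equiv0$.

\begin{proposition}\label{prop:var}
Under {\rm(H)}, $V(t)\le Ce^{-\nu t}$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Let $t\ge1$ and $E_{n,i}:=\iint(s-s')^2\de\mu_n(s)\de\mu_i(s')$. By \eqref{convex} and \eqref{lip}, $V$ is nonincreasing and
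\begin{equation}\label{diss}
\int_t^\infty\sum_n\kappa_nE_{n,n}\de\tau\le CV(t).
\end{equation}

\step{Step 1: large sizes.} Sum \eqref{sys} with $\phi=(s-s_*)^2$ over the indices $\ge n$. Convexity, Lemma~\ref{lem:flux} and $\kappa_{n-1}m_{n-1}\le C$ give
\[
c\lambda_n\int_t^{t'}h_n\de\tau\le V(t)+C\int_t^{t'}h_{n-1}\de\tau\qquad(t'>t).
\]
Since $\sum_{n\ge0}\lambda_n^{-1}<\infty$, we can fix $N$ so large that
\begin{equation}\label{righttail}
\int_t^{t'}\sum_{n>N}h_n\de\tau\le V(t)+\frac14\int_t^{t'}V\de\tau,\qquad\sum_{n>N}m_n(t)\le\frac\mm2.
\end{equation}

\step{Step 2: neighbouring peaks.} For $n\le N$ we have $\dot\mu_n\ge c\mu_{n+1}-C\mu_n$ as measures, and so $\dot E_{n,n}\ge cE_{n,n+1}-CE_{n,n}$. Integrate up to a sequence of times along which $E_{n,n}\to0$; such a sequence exists by \eqref{diss}. Summing over $n$, we find
\begin{equation}\label{diss2}
\int_t^\infty\mathcal D\de\tau\le CV(t),\qquad\mathcal D:=\sum_{n\le N}\kappa_nE_{n,n+1}.
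\end{equation}

\step{Step 3: a Poincar\'e inequality.} The numbers $d_{n,i}:=(E_{n,i}/(m_nm_i))^{1/2}$ satisfy the triangle inequality, by Minkowski's inequality for independent random variables. On $I_t:=\{n:-v(t-1)\le n\le N\}$ we have $m_n\asymp m_{n+1}\asymp4^n$, by \eqref{upper}, \eqref{lower} and \eqref{front}. Young's convolution inequality gives
\[
\sum_{n\in I_t}m_nd_{n,N+1}^2\le C\sum_{n\in I_t}\Bigl(\sum_{i=n}^N2^{n-i}\,2^id_{i,i+1}\Bigr)^2\le C\sum_{i\in I_t}4^id_{i,i+1}^2\le C\mathcal D.
\]
Since $\sum_iE_{n,i}=\mm h_n+m_nV$, we also have
\[
2\mm V=\sum_{n,i}E_{n,i}\le4\mm\sum_{n\in I_t}m_nd_{n,N+1}^2+2\sum_{n\notin I_t}(\mm h_n+m_nV).
\]
By \eqref{upper} and \eqref{righttail}, this implies $V\le C\mathcal D+Ce^{-vt}+2\sum_{n>N}h_n$. Integrating, and using \eqref{righttail} and \eqref{diss2}, we see that $\mathcal V(t):=\int_t^\infty V\de\tau$ is finite and that $\mathcal V\le-C\dot{\mathcal V}+Ce^{-vt}$. So $\mathcal V$ decays exponentially, and $V(t+1)\le\mathcal V(t)$.
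\end{proof}

\begin{proposition}\label{prop:bulk}
Under {\rm(H)}, the sums $D_n:=\sum_{i\le n}(m_i-\bar m_i)$ satisfy
\begin{equation}\label{bulk}
|D_n(t)|+|m_n(t)-\bar m_n|\le C\min\{2^n,1\}e^{-\nu t}\qquad(n\in\Z,\ t\ge1).
\end{equation}
In the lattice case, suppose that \eqref{upper} holds at $t=0$ and that $|D_n(0)|\le\delta\min\{2^n,1\}$. Then \eqref{bulk} holds for $t\ge0$ with $C\delta$ in place of $C$, where $C,\nu$ depend also on the initial constants in \eqref{upper}.
\end{proposition}

\begin{proof}
With $P_n:=\kappa_n(m_n+\bar m_n)$ we have
\[
\dot D_n=\mathcal A_nD+F_n,\qquad\mathcal A_nD:=-P_n(D_n-D_{n-1})+\lambda_{n+1}(D_{n+1}-D_n).
\]
For $t\ge1$ we have $\sigma_n\le P_n\le\bar P$, with $\bar P$ constant. By \eqref{lip}, \eqref{upper} and $m_nW_n\le\sqrt{m_nV}$,
\[
|F_n|\le C(\kappa_nm_n^2W_n+\lambda_{n+1}m_{n+1}W_{n+1})\le C\min\{2^n,1\}\sqrt V.
\]
By \eqref{sigma} there is $N$ with $P_n\ge3\lambda_{n+1}$ for $n\le-N$. Define $\chi_{-N}:=0$ and $\lambda_{n+1}\chi_{n+1}:=\bar P\chi_n+1$ for $n\ge-N$. Since $\lambda_n\to\infty$, the sequence $\chi_n$ is bounded. Hence $\chi_n\le C/\lambda_n$ is summable. Let $a:=(2\sum_n\chi_n)^{-1}$ and
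\[
\Psi_n:=2^{n+N}\quad(n\le-N),\qquad\Psi_n:=1-a\sum_{i=-N}^n\chi_i\quad(n>-N).
\]
Then $\Psi_n\asymp\min\{2^n,1\}$. Moreover $\mathcal A_n\Psi\le-\frac12\lambda_{n+1}\Psi_n$ for $n\le-N$, and $\mathcal A_n\Psi\le-a$ for $n>-N$. So for small $\nu$ we have $\mathcal A_n\Psi\le-2\nu\Psi_n$ and $|F_n|\le Ce^{-\nu t}\Psi_n$.

By \eqref{upper}, $|D_n(1)|\le C\Psi_n$, and $D_n\to0$ as $|n|\to\infty$, uniformly for $t\geq1$. For large $B$ there can therefore be no contact between $\pm D_n$ and $Be^{-\nu t}\Psi_n+\eta$. This proves \eqref{bulk}. For the last claim $F_n=0$, and the same argument starts at $t=0$ with $B=C\delta$.
\end{proof}

\section{Global stability in the class of peak solutions}\label{sect:main}

\subsection{The main result}
In this section $J=\{s_*\}$. The time $t_0$ is an \emph{arbitrary} positive number if $\beta>1$. If $\beta=1$ it is a sufficiently large number, depending only on $M$, $s_*$ and the kernels.

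\begin{theorem}\label{thm:main}
Assume \eqref{range}. Let $m_n(0)\ge0$ be any datum of mass $M\in(0,\infty)$. For $t\ge t_0$ the unique solution of \eqref{meq} has the form \eqref{rep}, with $A>0$ Lipschitz, and the following hold.
\begin{enumerate}
\item[\rm(i)] There are $\nu=\nu(M)>0$ and $C=C(M,t_0)$ such that, for $t\ge t_0$,
\[
\sup_{n\le0}2^n|\e_n(t)|+\sup_{n\ge0}2^{(\beta-1)n}|\e_n(t)|+|A(t)-A_*|+|\dot A(t)|\le Ce^{-\nu t}.
\]
\item[\rm(ii)] If $\liminf_{n\to-\infty}4^{-n}m_n(0)>0$, then also $\sup_{n\le0}|\e_n(t)|\le C'e^{-\nu t}$ for $t\ge t_0$, with $C'$ depending on $t_0$ and on the datum.
\item[\rm(iii)] Let $\beta>1$ and $m_n(0)=\bar m_n(A^0)(1+\e_n^0)$, with $L^{-1}\le1+\e_n^0\le L$ for some $L$. Put $\delta:=\sup_n|\e_n^0|$. Then $A(0^+)=A^0$ and, for all $t>0$,
\[
\sup_{n\le0}|\e_n(t)|+\sup_{n\ge0}2^{(\beta-1)n}|\e_n(t)|+|\dot A(t)|\le C\delta\bigl(1+t^{-\frac{\beta-1}\beta}\bigr)e^{-\nu t},
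\]
where $C,\nu$ depend only on $M$ and $L$.
\end{enumerate}
The bounds on $\dot A$ are understood almost everywhere.
\end{theorem}

\begin{remark}
Part {\rm(iii)}, with $L=2$ and $\delta$ small, is the statement of \cite[Theorem~6.1]{BNV1}, now for all $\beta>1$. Some hypothesis is needed in {\rm(ii)}. Indeed, if $m_n(0)=0$ for $n<0$, then iterating $\dot S_n^-\le CS_{n+1}^-$ gives $m_n(t)\le\mm(Ct)^{|n|}/|n|!$ for $n<0$. So $\e_n(t)\to-1$ as $n\to-\infty$, at every time.
\end{remark}

\subsection{Strategy of the proof}
By \eqref{Adef}, we must show that $w_n$ converges at rate $2^{-\beta n}$, that is, that $r_n-1=O(2^{(1-\beta)n})$. We therefore introduce the normalized flux and the ratio
\[
y_n:=\frac{j_{n-1}}{2^nm_n}=2^{-n}\lambda_n(r_n-1),\qquad q_n:=\frac{m_{n+1}}{m_n}.
\]
By \eqref{meq},
\begin{equation}\label{weq}
\dot w_n=y_n+e_n,\qquad e_n:=-2q_ny_{n+1}=2^{-n}(\lambda_{n+1}q_n-\kappa_nm_n).
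\end{equation}
Since $\dot r_n=2^nr_n(\dot w_{n-1}-\dot w_n)$, we obtain the exact equation
\begin{equation}\label{yeq}
\dot y_n=\lambda_nr_n\,\mathscr L_ny,\qquad\mathscr L_ny:=y_{n-1}-(1+2q_{n-1})y_n+2q_ny_{n+1}.
\end{equation}
We regard \eqref{yeq} as a linear equation with given positive coefficients $r_n,q_n$. We first show that $q_n$ is very small for large $n$. Then $y_n$ follows $y_{n-1}$ with a delay, and the delays turn out to be summable. This bounds $y_n$ uniformly. Finally the maximum principle carries the decay \eqref{bulk} from a fixed index to $n=\infty$.

\subsection{Proof of the main result}

\begin{lemma}\label{lem:q}
For $n\ge0$ and $t\ge t_0$ we have $q_n+|e_n|\le Ce^{-c2^n}$, with constants depending also on $t_0$. If \eqref{upper} and the bound on $q_n$ hold at $t=0$, the conclusion holds for all large $n$ and all $t\ge0$.
\end{lemma}

\begin{proof}
Let $t_1:=t_0/2$ if $\beta>1$, and $t_1:=1$ if $\beta=1$. Put $\delta_n:=e^{-a2^n}$ with $a>0$ small. By \eqref{upper} and $\lambda_{n+1}/\lambda_n\to2^\beta$, for $n\ge N$ and $t\ge t_1$ we have $\kappa_nm_n\le\delta_n$ and $\lambda_{n+1}-\lambda_{n+2}\delta_{n+1}\ge\lambda_n+2$. Hence $z_n:=m_{n+1}-\delta_nm_n$ satisfies
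\[
\dot z_n\le(\lambda_n+2)\delta_nm_n-\lambda_{n+1}m_{n+1}+\lambda_{n+2}m_{n+2}\le-(\lambda_n+2)z_n+\lambda_{n+2}z_{n+1}.
\]
With $R:=2\sup_n\lambda_{n+2}/\lambda_n$, the sequence $R^{-n}(Be^{-\lambda_n(t-t_1)/2}+\eta)$ is a strict supersolution of this inequality. No boundary condition at $n=N$ is needed. For large $B$, \eqref{upper} and the contact argument give $z_n\le Be^{-\lambda_n(t-t_1)/2}$. By \eqref{lower},
\[
q_n\le\delta_n+B\exp\bigl(C2^n-\tfrac12\lambda_n(t-t_1)\bigr)\qquad(n\ge N).
\]
By our convention on $t_0$, this is at most $Ce^{-c2^n}$ for $t\ge t_0$. For $0\le n<N$ use \eqref{lower}, and for $e_n$ use \eqref{weq}. For the last claim, $z_n(0)\le0$ for $n\ge N$ if $a$ is small and $N$ is large, so we may take $t_1=0$ and $B=0$.
\end{proof}

Since $\mathscr L_ny=y_{n-1}-y_n+e_{n-1}-e_n$, variation of constants gives
\begin{equation}\label{voc}
|y_n(t)|\le\sup_{[\tau,t]}|y_{n-1}|+C2^{-n}+|y_n(\tau)|\exp\Bigl(-\int_\tau^t\lambda_nr_n\Bigr)\qquad(n\ge1)
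\end{equation}
on every interval $[\tau,t]$ where the bound of Lemma~\ref{lem:q} holds.

\begin{lemma}\label{lem:y}
For $n\ge1$ and $t\ge t_0$ we have $|y_n|\le C$ and $r_n\asymp1$, with constants depending also on $t_0$.
\end{lemma}

\begin{proof}
Let $\beta>1$; the case $\beta=1$ is treated in Appendix~\ref{app}. We work on $[t_0/2,\infty)$, where \eqref{wbound} and Lemma~\ref{lem:q} apply. By \eqref{wbound}, $|\ln r_n|\le C2^n$ and $|y_n|\le e^{C2^n}$. This settles any fixed finite range of $n$. For large $n$,
\[
\lambda_nr_n=\lambda_n+2^n(\dot w_n-e_n)\ge\tfrac12\lambda_n+2^n\dot w_n,\qquad\text{so}\qquad\int_\tau^t\lambda_nr_n\ge\tfrac12\lambda_n(t-\tau)-C2^n.
\]
Hence the last term in \eqref{voc} is at most $2^{-n}$ once $t-\tau\ge\Delta_n:=C_12^n/\lambda_n$, for a suitable $C_1$. As $\beta>1$, we can choose $N$ with $\sum_{n>N}\Delta_n\le t_0/2$. Iterating \eqref{voc} gives
\[
\sup_{t\ge t_0}|y_n|\le\sup_{t\ge t_0/2}|y_N|+C\qquad(n>N).
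\]
Finally $r_n=1+2^ny_n/\lambda_n\to1$ as $n\to\infty$, uniformly for $t\ge t_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\step{Step 1: decay of the flux.} Let $T:=1$ if $\beta>1$, and $T:=t_0\ge1$ if $\beta=1$. Put $\psi_n:=1-2^{-n/2}$. By Lemma~\ref{lem:q} there is $N$ such that, for $n>N$ and $t\ge T$,
\[
\mathscr L_n\psi\le-(\sqrt2-1)2^{-n/2}+2q_n\le-\tfrac132^{-n/2},\qquad\mathscr L_n\bigl(\{2^{\beta i}\}_i\bigr)<0.
\]
By Lemma~\ref{lem:y}, $\lambda_nr_n\ge c2^n$ and $y$ is bounded. So for small $\nu$ the sequence $Be^{-\nu t}\psi_n+\eta2^{\beta n}$ is a strict supersolution of \eqref{yeq}. By \eqref{bulk} and \eqref{lower}, $|y_n|\le Ce^{-\nu t}$ for $1\le n\le N$. The contact argument, applied to $\pm y$ with $B$ large, gives
\begin{equation}\label{ydecay}
|y_n(t)|\le Ce^{-\nu t}\qquad(n\ge1,\ t\ge T).
\end{equation}
By Lemma~\ref{lem:y} this extends to $t\ge t_0$, with $C=C(M,t_0)$.

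\step{Step 2: proof of {\rm(i)}.} Since $r_n\asymp1$,
\begin{equation}\label{wdiff}
|w_n-w_{n-1}|=2^{-n}|\ln r_n|\le C2^{-\beta n}|y_n|\qquad(n\ge1).
\end{equation}
Thus $w_\infty$ exists, and $|w_n-w_\infty|\le C2^{-\beta n}e^{-\nu t}$ for $n\ge0$. By \eqref{Adef} this is the bound on $\e_n$ for $n\ge0$. By \eqref{bulk} and \eqref{lower}, $|w_0|\le Ce^{-\nu t}$, which bounds $A-A_*$. By \eqref{weq} and \eqref{ydecay}, $|\dot w_n|\le Ce^{-\nu t}$ uniformly in $n\ge1$, which bounds $\dot A$. For $n\le0$ we have
\begin{equation}\label{left}
|\e_n|=|U_ne^{2^n(A-A_*)}-1|\le C(|U_n-1|+|A-A_*|).
\end{equation}
We conclude by \eqref{bulk} if $t\ge1$, and by \eqref{upper} if $t_0\le t\le1$.

\step{Step 3: proof of {\rm(ii)}.} By \eqref{ueq}, \eqref{lower} and \eqref{upper}, the numbers $U_n(1)$, $n\le0$, lie between two positive constants depending on the datum. By \eqref{sigma}, choose $N$ with $\sigma_n-\lambda_n\ge v$ for $n<-N$. On a sequence $U$ independent of $n$, the right-hand side of \eqref{Ueq} equals $(\sigma_n-\lambda_n)U(1-U)$. So for $\nu\le v$ and any $B>0$, the two sides of
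\begin{equation}\label{logistic}
(1+Be^{-\nu t})^{-1}\le U_n(t)\le1+Be^{-\nu t}
\end{equation}
are a subsolution and a supersolution for $n<-N$.

For large $B$, \eqref{logistic} holds at $t=1$ for all $n\le0$. By \eqref{bulk} and \eqref{lower} it also holds for $-N\le n\le0$ and all $t\ge1$. For $n<-N$ the coefficients and the solution of \eqref{Ueq} are bounded, and its right-hand side increases with $U_{n\pm1}$. Hence $X(t):=\sup_{n\le0}(U_n(t)-1-Be^{-\nu t})_+$ satisfies $X(t)\le C\int_1^tX$, and so vanishes. The lower bound is proved in the same way. Now \eqref{left} gives (ii).

\step{Step 4: proof of {\rm(iii)}.} Constants now depend also on $L$, and we may assume $\delta>0$. The identity $\sum_n\bar m_n(A^0)(1+\e_n^0)=\mm$ implies $A^0\asymp1$ and $|A^0-A_*|\le C\delta$. Thus $|D_n(0)|\le C\delta\min\{2^n,1\}$, and the last claims of Lemma~\ref{lem:upper}, Proposition~\ref{prop:bulk} and Lemma~\ref{lem:q} apply. Since $\dot m_n\ge-C\lambda_nm_n$, the bound $m_n\ge c_n$ holds for all $t\ge0$. For each fixed $n$ we therefore have
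\begin{equation}\label{fixedn}
|y_n(t)|+|\ln U_n(t)|\le C_n\delta e^{-\nu t}\qquad(t\ge0).
\end{equation}

With $\theta_n:=2\lambda_{n-1}/\lambda_n$, equation \eqref{yeq} reads
\[
\dot r_n=\lambda_nr_n(\varrho_n-r_n),\qquad\varrho_n:=1+\theta_n(r_{n-1}-1)+2^n\lambda_n^{-1}(e_{n-1}-e_n).
\]
Since $\theta_n\to2^{1-\beta}$, for $n>N$ we have $\theta_n\le\theta<1$, and the last term in $\varrho_n$ has modulus at most $(1-\theta)/2$. If $R\ge2$ and $r_{n-1}\in[1/R,R]$, it follows that $\varrho_n\in[1/R,R]$. Also $r_n(0)=(1+\e_{n-1}^0)^2/(1+\e_n^0)$. Induction on $n$ gives $r_n\asymp1$ for $n\ge1$ and $t\ge0$. In particular $|y_n|\le C2^{(\beta-1)n}$, while $|y_n(0)|\le C\delta2^{(\beta-1)n}$.

Let $p:=(\beta-1)/\beta$ and $x_n:=at+2^{-\beta n}$, with $0<a\le1$ and $0\le t\le1$. For $n>N$ with $N$ large, uniformly in $a$,
\[
\mathscr L_n\bigl(\{x_i^{-p}\}_i\bigr)\le(-c2^{-\beta n}+Cq_n)x_n^{-p-1}\le-\tfrac c22^{-\beta n}x_n^{-p-1},\qquad\ddt x_n^{-p}=-ap\,x_n^{-p-1}.
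\]
So for small $a$ the sequence $B\delta x_n^{-p}+\eta2^{\beta n}$ is a strict supersolution of \eqref{yeq}. With \eqref{fixedn} at $n=N$, the contact argument yields
\[
|y_n(t)|\le C\delta\min\{2^{(\beta-1)n},t^{-p}\}\qquad(n\ge1,\ 0\le t\le1).
\]
Step~1 can now be repeated with $B=C\delta$, which gives $|y_n|\le C\delta e^{-\nu t}$ for $t\ge1$.

By \eqref{wdiff}, $|w_n-w_\infty|\le C\delta\min\{2^{-n},2^{-\beta n}t^{-p}\}$ for $n\ge0$ and $0\le t\le1$. Hence $A$ is continuous at $0$, with $A(0)=A^0$, and $|A-A_*|\le C\delta e^{-\nu t}$ for all $t$. The bounds on $\dot A$ and on $\e_n$, $n\ge0$, follow as in Step~2. Finally $|\ln U_n(0)|\le C\delta$ for $n\le0$. By \eqref{fixedn}, Step~3 applies from $t=0$ with $B=C\delta$.
\end{proof}

\section{Global aggregation in peaks}\label{sect:agg}

We return to an arbitrary interval $J$ satisfying \eqref{sep}. Recall that $s_*$ is given by \eqref{sstar}, and note that $W_n$ is the $1$-Wasserstein distance between $\pi_n$ and $\delta_{s_*}$. We do not claim uniqueness here: the results apply to every solution.

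\begin{theorem}\label{thm:agg}
Assume \eqref{range} and {\rm(H)}. Every solution of mass $M$ satisfies
\begin{equation}\label{agg}
\sup_{n\le0}2^n\bigl(|U_n-1|+W_n\bigr)+\sup_{n\ge0}\bigl(2^{-n}|\ln U_n|+W_n\bigr)\le Ce^{-\nu t}\qquad(t\ge1).
\end{equation}
If $\beta>1$, then \eqref{rep} holds for $t\ge T$, with
\begin{equation}\label{agg2}
|A(t)-A_*|+\sup_{n\ge0}|\e_n(t)|\le Ce^{-\nu t}.
\end{equation}
The constants $C,\nu,T$ depend only on the kernels, $J$ and $M$.
\end{theorem}

\begin{proof}
We have $W_n\le\min\{C,\sqrt{V/m_n}\}$. So Propositions~\ref{prop:var} and~\ref{prop:bulk} and Lemma~\ref{lem:lower} give \eqref{agg} for $n\le N$, for any fixed $N$. (For $n<-v(t-1)$ the factor $2^n$ is itself exponentially small.) On bounded time intervals \eqref{agg} follows from \eqref{wbound}. It remains to consider large $n$ and $t$.

\step{Step 1: a closed differential inequality.} For small $\vartheta>0$ and $n\ge0$ let
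\[
G_n:=\frac1{\bar m_n}\int\bigl(e^{\vartheta2^n|s-s_*|}-1\bigr)\de\mu_n,\qquad Z_n:=|U_n-1|+G_n.
\]
By \eqref{upper} and \eqref{statasy}, we can fix $\vartheta$ and $0<a_0<a<A_*$ so that $Z_n\le e^{a_02^n}$ for large $n$ and $t\ge1$. Note that $U_nW_n\le C2^{-n}G_n$ and $\sigma_nU_n\le C$. From \eqref{Ueq} and \eqref{lip}, the one-sided derivatives of $|U_n-1|$ are at most
\[
\lambda_n\bigl(C(Z_{n-1}+Z_{n-1}^2)-|U_n-1|+C2^{-n}G_n\bigr)+C\sigma_nZ_{n+1}.
\]
Using $2^n|\frac{s+s'}2-s_*|\le2^{n-1}|s-s_*|+2^{n-1}|s'-s_*|$ in \eqref{sys}, we also find
\[
\dot G_n\le C\lambda_n\bigl((U_{n-1}+G_{n-1})^2-U_{n-1}^2\bigr)-c\lambda_nG_n+C\sigma_nG_{n+1}.
\]
So there are constants $B,b>0$ such that, for large $n$ and $t\ge1$,
\begin{equation}\label{Zineq}
\dot Z_n\le\lambda_n\bigl(B(Z_{n-1}+Z_{n-1}^2)-bZ_n\bigr)+B\sigma_nZ_{n+1}.
\end{equation}

\step{Step 2: a barrier.} Choose an integer $\ell\ge1$ with $2^{1-\ell}B\le b/4$, and let
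\[
F(x):=2^{-\ell}\sum_{i\ge\ell}\frac{x^i}{i!}=\frac{2^{-\ell}x^\ell}{(\ell-1)!}\int_0^1(1-z)^{\ell-1}e^{zx}\de z.
\]
These two formulas give
\[
F(x/2)+F(x/2)^2\le2^{1-\ell}F(x),\qquad F(2x)\le2^\ell e^xF(x),\qquad xF'(x)\le(\ell+x)F(x).
\]
Let $x_n(t):=a2^ne^{-\nu'(t-T)}$ and $\Theta_n:=e^{a2^n}$. We compare $Z_n$ with $F(x_n)+\eta\Theta_n$ for $n\ge N$ and $t\ge T$. By \eqref{sigma}, we can take $N$ so large that Step~1 applies and, for $n\ge N$,
\[
F(a2^n)>e^{a_02^n},\qquad2^\ell B\sigma_n\Theta_n\le\tfrac b4\lambda_n,\qquad B\bigl(1+2e^{a_02^{n-1}}\bigr)\Theta_{n-1}\le\tfrac b4\Theta_n.
\]
The first condition excludes contact at $t=T$. We know that $Z_N\le Ce^{-\nu t}$, whereas $F(x_N)\ge e^{-(\ell+a2^N)\nu'(t-T)}$. So there is no contact at $n=N$ if $\nu'$ is small and $T$ is large.

At a contact with $n>N$ we have $Z_{n-1}^2\le F(x_{n-1})^2+2\eta Z_{n-1}\Theta_{n-1}$. Then \eqref{Zineq} and the choices above give $\dot Z_n\le-\frac b2\lambda_n(F(x_n)+\eta\Theta_n)$. But the derivative of the barrier is at least $-\nu'(\ell+a2^n)F(x_n)$. This is impossible for small $\nu'$. Hence
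\begin{equation}\label{Zbound}
Z_n\le F(x_n)\le e^{x_n}-1\qquad(n\ge N,\ t\ge T).
\end{equation}

\step{Step 3: proof of \eqref{agg}.} Let $\Lambda:=\sum_{n\ge0}\lambda_n^{-1}$. For large $t$, let $n_0\ge N$ be the largest index with $x_{n_0}(t-\Lambda)\le\frac13$, so that $2^{-n_0}\le Ce^{-\nu't}$. For $N\le n\le n_0$, \eqref{Zbound} gives $U_n\ge2-e^{x_n}\ge e^{-2x_n}\ge\frac12$ on $[t-\Lambda,t]$.

By \eqref{Ueq}, $\dot U_n\ge\lambda_n(cU_{n-1}^2-CU_n)$. Thus $U_n(\tau)\ge c_1\min_{[\tau-1/\lambda_n,\tau]}U_{n-1}^2$ for some $c_1\in(0,1)$. By induction, $c_1U_n(t)\ge(c_1/2)^{2^{n-n_0}}$ for $n\ge n_0$. Altogether,
\[
e^{-Cx_n}\le U_n\le U_n+G_n\le e^{x_n}\qquad(n\ge N).
\]
By Jensen's inequality, $\vartheta2^nW_n\le\ln((U_n+G_n)/U_n)\le Cx_n$. This proves \eqref{agg}.

\step{Step 4: proof of \eqref{agg2}.} Let $\beta>1$. Fix a large $t$ and put $\omega:=e^{-\nu t/2}$. On $[t/2,t]$ we have $|w_n|+W_n\le C\omega$ for $n\ge0$. The last term of \eqref{Ueq}, divided by $U_n$, is then at most $C\sigma_n2^n\omega e^{C2^n\omega}\le C\omega$ in modulus. Hence
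\[
\ddt\ln U_n=\lambda_n\bigl(r_n-1+O(\omega(1+r_n))\bigr)\qquad(n\ge1).
\]
Put $R_n:=1/r_n-1$ and $\theta_n:=2\lambda_{n-1}/\lambda_n$. For $n\ge2$, as long as $r_{n-1}\le2$, we obtain
\begin{equation}\label{Req}
\lambda_n^{-1}\dot R_n=-\bigl(1+\theta_n(r_{n-1}-1)+O(\omega)\bigr)R_n-\theta_n(r_{n-1}-1)+O(\omega).
\end{equation}
By \eqref{wbound}, $|R_n|\le e^{C_12^n}$. Define $\tau_N:=t/2$ and $\tau_n:=\tau_{n-1}+(2C_12^n+\nu t)/\lambda_n$. Since $\beta>1$, we can fix $N$, independent of $t\ge2$, such that $\tau_n\le t$ and $\theta_n\le\theta<1$ for all $n>N$.

We claim that $|r_n-1|\le B'\omega$ on $[\tau_n,t]$ for $n\ge N$. For large $B'$, \eqref{agg} gives this bound on $[t/2,t]$ for $1\le n\le N$. If the claim holds for $n-1$, and $(B'+C)\omega\le\frac12$, then \eqref{Req} gives
\[
|R_n|\le\frac{(\theta B'+C)\omega}{1-(B'+C)\omega}+\omega\qquad\text{on }[\tau_n,t],
\]
with $C$ independent of $B'$. So $|r_n-1|\le(\theta B'+C+2)\omega$ once $t$ is large in terms of $B'$. The induction closes if $B'\ge(C+2)/(1-\theta)$.

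It follows that $|w_n(t)-w_{n-1}(t)|\le C2^{-n}\omega$ for $n\ge1$. By \eqref{Adef} and \eqref{agg} we obtain \eqref{agg2}, with $\nu/2$ in place of $\nu$.
\end{proof}

If $K$ vanishes somewhere on $J\times J$, sums of stationary solutions on non-interacting lattices are again stationary. No other limits occur.

\begin{theorem}\label{thm:several}
Assume \eqref{range} and \eqref{sep}, but not {\rm(H)}. For every solution there are finitely many points $s_i\in J$, with $K(s_i,s_j)=0$ for $i\ne j$, and masses $M_i>0$, with $\sum_iM_i=M$, such that the following holds. As $t\to\infty$, $f(t)$ converges narrowly to the sum over $i$ of the stationary solutions of mass $M_i$ on the lattices $\{2^ns_i\}_n$.
\end{theorem}

\begin{proof}
By \eqref{convex}, $\int\phi\de\mu(t)$ converges for every convex $\phi\in C(J)$. Differences of such functions are dense in $C(J)$, so $\mu(t)$ has a weak limit $\mu^\infty$.

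Take any sequence $t_l\to\infty$. As in Theorem~\ref{thm:exist}, a subsequence of the translates $\mu_n(t_l+\cdot)$ converges to a solution $\hat\mu_n$ defined for all $t\in\R$. By \eqref{upper}, $\sum_n\hat\mu_n(t)=\mu^\infty$ for all $t$. Then \eqref{convex} shows that $g(s,s'):=Q(\frac{s'-s}{s+s'})(s-s')^2$ satisfies $\iint g\de\hat\mu_n\de\hat\mu_n=0$ for all $n$ and $t$.

Iterating $\partial_t\hat\mu_n\ge c\hat\mu_{n+1}-C\lambda_n\hat\mu_n$ gives $\hat\mu_n(1)\ge c_{n,i}\hat\mu_i(0)$ for all $i\ge n$, with $c_{n,i}>0$. Therefore $\iint g\de\mu^\infty\de\mu^\infty=0$, and $g$ vanishes on $(\supp\mu^\infty)^2$. Since $Q>0$ near zero, $\supp\mu^\infty$ consists of finitely many mutually non-interacting points $s_i$.

For each $i$, the sequence $\hat\mu_n(t)(\{s_i\})$ is a lattice solution of mass $M_i:=s_i\mu^\infty(\{s_i\})$, defined for all $t\in\R$. The constants in \eqref{bulk} do not depend on the datum. Sending the initial time to $-\infty$, we see that this solution is the stationary one. The limit is thus determined by $\mu^\infty$ and does not depend on the subsequence. Narrow convergence follows from \eqref{upper}.
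\end{proof}

\section{Optimality of the assumptions}\label{sect:sharp}

\begin{proposition}
Consider the lattice case without \eqref{range}.
\begin{enumerate}
\item[\rm(i)] If $\alpha>\beta+1$, then for large $M$ no state $\bar m(A)$ has mass $M$.
\item[\rm(ii)] Let $\beta<1$, $\alpha\le\beta+1$ and $M>0$. There are data $\bar m_n(A^0)(1+\e^0)$ of mass $M$, with $|\e^0|+|A^0-A_*|$ arbitrarily small, for which no solution satisfies \eqref{rep} with $\sup_{n\ge0}\e_n(t)<\infty$ and $A(t)\to A_*$.
\end{enumerate}
\end{proposition}

\begin{proof}
The bounds \eqref{statasy} do not use \eqref{range}. In case (i) they show that the mass is infinite for $A<0$, and at most $s_*\sum_n\bar m_n(0)<\infty$ for $A\ge0$.

In case (ii), take $A^0<A_*$ close to $A_*$, and choose $\e^0$ so that the mass is $M$. For $n\ge0$ we have $\dot m_n\ge-C\lambda_nm_n$, and $\lambda_n=o(2^n)$. Hence $\liminf_{n\to\infty}2^{-n}\ln m_n(t)\ge-A^0$. This forces $A(t)\le A^0$ for all $t$.
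\end{proof}

Next we show that the restriction on the support in Theorem~\ref{thm:several} cannot be removed.

\begin{proposition}
Let $Q$ be as in Section~\ref{sect:setting}, and let $\alpha,\beta$ be given. There are smooth positive functions $k,\gamma$ for which \eqref{eq} has a smooth, bounded, strictly positive and exponentially decaying stationary solution. They can be chosen constant near zero and such that, for large $\xi$, $k(\xi)=\xi^{\alpha+1}$ and $\gamma(\xi)-\xi^\beta$ decays exponentially with its derivatives.
\end{proposition}

\begin{proof}
We prescribe the solution and solve for the kernels. Let $f>0$ be smooth, constant on $(0,2]$, and equal to $c_0\xi^{\beta-\alpha-1}e^{-\xi}$ for large $\xi$. Put
\[
g(\xi,z):=Q(2z-1)f(z\xi)f((1-z)\xi),\qquad I(\xi):=\int_0^1g(\xi,z)\de z,\qquad\varrho(\xi,z):=\frac{2z\,g(\xi,z)}{I(\xi)}.
\]
By symmetry, $\varrho(\xi,\cdot)$ is a probability density on $(\frac13,\frac23)$. It is uniformly bounded, and it is independent of $\xi$ both for $\xi\le2$ and for large $\xi$.

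We use the unknowns $\Phi(\xi):=\frac12\xi^2k(\xi/2)I(\xi)$ and $G(\xi):=\frac14\xi^2\gamma(\xi)f(\xi)$. After the substitution $\xi+\eta=\xi/z$ in the loss term, the equation $\mathscr C[f]+\mathscr F[f]=0$ becomes
\begin{equation}\label{PhiG}
G(\xi)-G(2\xi)=(\Phi-\mathcal P\Phi)(\xi),\qquad\mathcal P\Phi(\xi):=\int_0^1\varrho(\xi/z,z)\Phi(\xi/z)\de z.
\end{equation}
The operator $\mathcal P$ preserves $\int\Phi\de\xi/\xi$. On functions supported in $(0,2]$ it agrees with a convolution $\mathcal P_0$, in the variable $\ln\xi$, with a probability density.

Choose a smooth $\Phi_0>0$ which equals $\xi^2$ near zero and corresponds to $k(\xi)=\xi^{\alpha+1}$ for large $\xi$. We also require $-\xi\Phi_0'/\Phi_0$ to be so large on $[1,\infty)$ that $\mathcal P\Phi_0<\Phi_0$ there. The function $h_0(\xi):=\sum_{n\in\Z}(\Phi_0-\mathcal P\Phi_0)(2^n\xi)$ is smooth and periodic in $\ln\xi$, and has mean zero. The Fourier multipliers of $\mathcal P_0$ at nonzero frequencies have modulus less than one and tend to zero. So $h-\mathcal P_0h=-h_0$ has a smooth periodic solution $h$. Adding a constant, we may assume $h>0$.

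Take $0\le\chi\in C_{\rm c}^\infty((\frac14,1))$ with $\sum_n\chi(2^n\xi)=1$, and set $\Phi_1:=\Phi_0+\chi h$. Then $\sum_{n\in\Z}(\Phi_1-\mathcal P\Phi_1)(2^n\xi)=0$. Hence \eqref{PhiG} is solved by $\Phi_1$ and
\[
G_1(\xi):=\sum_{n\ge0}(\Phi_1-\mathcal P\Phi_1)(2^n\xi)=\sum_{n<0}(\mathcal P\Phi_1-\Phi_1)(2^n\xi).
\]
By the first formula, $G_1>0$ on $[1,\infty)$. By the second, $G_1$ is a positive multiple of $\xi^2$ near zero.

Let $H$ be smooth, strictly decreasing on $(0,2)$, zero on $[2,\infty)$, and equal to $H(0)-\xi^2$ near zero. The pair
\[
\Phi:=\Phi_1+B\bigl(H-H(2\,\cdot)\bigr),\qquad G:=G_1+B(H-\mathcal P_0H)
\]
also solves \eqref{PhiG}. Since $H-\mathcal P_0H$ is nonnegative, and positive on $(0,2)$, both functions are positive for large $B$. They are multiples of $\xi^2$ near zero, so $k$ and $\gamma$ are constant there.

At infinity, $G/\Phi-1$ decays exponentially with its derivatives. Moreover $4\Phi/(\xi^2f)=2^{-\alpha}c_0c_Q\xi^\beta$ for large $\xi$, where $c_Q:=\int_0^1Q(2z-1)(z(1-z))^{\beta-\alpha-1}\de z$. It remains to take $c_0=2^\alpha/c_Q$.
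\end{proof}

\appendix
\section{Proof of the flux bound in the critical case}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:y} for $\beta=1$]
The delays $2^n/\lambda_n$ are no longer summable, so we also keep track of the past of $w_n$. Let $T_1$ be such that Lemma~\ref{lem:q} applies and $|w_n|\le C_0$, $n\geq0$, on $[T_1,\infty)$. Set
\[
\omega:=\frac14\inf_{n\ge0}2^{-n}\lambda_n,\qquad\hat w_n(t):=\max_{T_1\le\tau\le t}\bigl(w_n(\tau)-\omega(t-\tau)\bigr)\ge w_n(t).
\]
We use an elementary property of running maxima:
\begin{itemize}
\item[($*$)] if $\dot w_n\ge-\omega/2$ on $[\tau,\infty)$, then $\hat w_n(t)=w_n(t)$ for $t\ge\tau+2(\hat w_n-w_n)(\tau)/\omega$.
\end{itemize}
Let $N$ be so large that $|e_n|\le\omega/4$ for $n\ge N$.

\step{Step 1.} Let $n>N$ and $t\ge T_2:=T_1+3C_0/\omega$. The maximum defining $\hat w_n(t)$ is attained at some $\tau>T_1$. There $\dot w_n\ge-\omega$, so $y_n\ge-2\omega$ and $r_n\ge\frac12$. Therefore
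\begin{equation}\label{runmax}
\hat w_n(t)\le\hat w_{n-1}(t)+2^{-n}\ln2.
\end{equation}

\step{Step 2.} Let $n>N$. Suppose that $\hat w_{n-1}=w_{n-1}$ and $|y_{n-1}|\le Y_{n-1}\le\omega/4$ on $[\tau_{n-1},\infty)$, where $\tau_{n-1}\ge T_2$. On this interval \eqref{runmax} gives $r_n\ge\frac12$, and \eqref{yeq} gives $\dot r_n\le\lambda_nr_n(2-r_n)$. Thus $r_n\le2+(\lambda_n(t-\tau_{n-1}))^{-1}$.

For $t\ge\tau_{n-1}+1/\lambda_n$ we then have $\frac12\le r_n\le3$, and so $|y_n|\le C$. By \eqref{runmax}, also $\hat w_n-w_n\le2^{-n}\ln6$. After a further time $2n/\lambda_n$, \eqref{voc} gives
\[
|y_n|\le Y_n:=Y_{n-1}+C_12^{-n},
\]
with $C_1$ independent of $n$ and $N$. If $Y_n\le\omega/4$, then $\dot w_n\ge-\omega/2$ from that time on. By ($*$), the hypothesis of this step then holds at the index $n$, with $\tau_n=\tau_{n-1}+Cn2^{-n}$.

\step{Step 3.} Enlarge $N$ so that $C_12^{-N}\le\omega/8$. By \eqref{bulk}, $|y_N|\le Y_N:=\omega/8$ for $t\geq T$. By ($*$), the hypothesis of Step~2 holds at the index $N$ after a time $\tau_N\le C$. Since $Y_n\le\omega/4$ for all $n>N$, induction gives $\frac12\le r_n\le3$ and $|y_n|\le\omega/4$ for $n>N$ and $t\ge\sup_n\tau_n$. This supremum is finite and depends on the datum only through $M$. The indices $1\le n\le N$ are covered by \eqref{wbound}.
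\end{proof}

\end{document}
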